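\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Del Pezzo tangent bundles via Riemann--Roch]{Bridgeland stability of del Pezzo tangent bundles via Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collins, Lo, Shi and Yau determined where the tangent bundle of a del Pezzo surface is Bridgeland stable along the anticanonical ray. We give a short, computer-free proof of their theorem. The analysis of walls is replaced by bounds on Euler characteristics, which come from conic bundles and from counting vector fields.
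\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Leung--Yau--Zaslow equation \cite{LYZ} is a nonlinear deformation of the Hermitian--Yang--Mills equation, and its solvability is expected to be closely tied to Bridgeland stability \cite{Br07}. Unlike slope stability, both notions are sensitive to rescaling the polarization. Collins, Lo, Shi and Yau have studied this dependence for tangent and cotangent bundles of surfaces \cite{CLSY1,CLSY2}. In the Fano case they consider the following problem.

\medskip
\noindent\textbf{Question.} Let $X$ be a del Pezzo surface with canonical class $K$. For which $t>0$ is $T_X$ stable for the standard stability condition $\sigma_{-tK}$?
\medskip

Write $X_n$ for the blow-up of the complex projective plane at $n$ points in general position. The purpose of this paper is to give a simpler proof of their answer.

\begin{thm}[Collins--Lo--Shi--Yau \cite{CLSY2}; Theorem \ref{thm:main} below]
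Let $X=X_n$ with $0\le n\le 8$, and define $t_0$ by
\[
\begin{array}{c|cccc}
n & 0 & 1 & 2 & 3,\dots,8\\ \hline
\rule{0pt}{2.8ex} t_0 & 0 & \sqrt{1/2} & \sqrt{2/7} & 0
\end{array}
\]
With respect to $\sigma_{-tK}$, the bundle $T_X$ is unstable when $0<t<t_0$. If $n\ne1$, it is stable when $t>t_0$. If $n=1$, it is strictly semistable when $t\ge t_0$.
\end{thm}

The proof in \cite{CLSY2} moves inward from the large volume limit. It lists the numerical possibilities for an outermost wall with the help of Matlab, and then eliminates them surface by surface. This requires a study of the quotients of $T_X$ supported on possibly reducible or nonreduced curves of degree up to four.

We instead fix $t$ and treat all subobjects at once. By Riemann--Roch, comparing phases amounts to bounding Euler characteristics, and two observations supply the main bounds.
\begin{enumerate}
\item A subsheaf $I\subset T_X$ that lies in the tilted heart has $H^2(I)=0$, so $\chi(I)\le h^0(T_X)$. This controls all torsion quotients of degree at least two, whatever their support.
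\item A line bundle inside $T_X$ is either tangent to the fibres of a conic bundle or has nonpositive degree on every conic class. For $n\ge3$ the conic classes add up to a positive multiple of $-K$. This controls the subsheaves of rank one.
\end{enumerate}
For $1\le n\le 8$ the thresholds then come from the single formula $t_0^2=\max\{0,\,2-12/K^2\}$. The plane is handled by a twisted form of (1). We use only the construction of $\sigma_{-tK}$, the Bogomolov inequality and textbook surface theory. No result on walls or on the large volume limit is needed, and the slope semistability of $T_X$ is proved along the way.

Several ingredients come from earlier work. The slope stability of $T_X$ was settled by Fahlaoui \cite{Fa}, and recently reproved by Chen and Lai \cite{CL} using foliations. Testing a line subsheaf against the one defined by a pencil of lines is an idea of Fahlaoui and Liu \cite{Fa,Liu}. For $4\le K^2\le8$ the degree bound in Lemma \ref{lem:rank1} is due to Liu and is recorded, with a different proof, in \cite[Section 3]{CLSY2}. H\"oring, Liu and Shao \cite{HLS} use the various conic bundles on $X$ together to study the positivity of $T_X$. Bounding Chern characters by vanishing, Serre duality and Riemann--Roch is a standard method; see \cite{DLP} for sheaves and \cite{Ma,Li} for tilted hearts. On $\PP^2$ the tangent bundle is exceptional, and the Bridgeland stability of such bundles is studied in \cite{Hu,LZ}. Finally, we keep three short steps from \cite{CLSY2}: the treatment of quotients of degree one in Lemma \ref{lem:rank2}, the Bogomolov estimate in Lemma \ref{lem:kernel}, and the two subobjects that show sharpness. All three are proved here.

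\subsection*{Organization of this paper}
Section \ref{sec:prelim} sets up notation and expresses stability in terms of Euler characteristics. Section \ref{sec:bounds} bounds the Euler characteristics of the sheaves that make up a subobject of $T_X$. Section \ref{sec:thresholds} deduces the theorem.

\subsection*{Statement on AI use}
This paper was written by an AI system. The proofs involve no machine computation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $X=X_n$, $T=T_X$ and $d=K^2=9-n$. We write $l$ for the pullback of a line and $e_1,\dots,e_n$ for the exceptional divisors, so that $-K=3l-\sum e_i$. This class is ample, and we put $\deg E=-K\cdot c_1(E)$ for $E\in D^b(X)$. Riemann--Roch reads
\begin{equation}\label{eq:RR}
\chi(E)=\rk E+\tfrac12\deg E+\ch_2(E).
\end{equation}
Noether's formula gives $c_2(T)=12-d$. Hence
\[
\deg T=d,\qquad \ch_2(T)=\tfrac32d-12,\qquad \chi(T)=2d-10 .
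\]

\subsection{The stability conditions}
Let $\Tc$ be the category of coherent sheaves whose nonzero torsion-free quotients all have positive degree. Let $\Fc$ be the category of torsion-free sheaves whose subsheaves all have degree at most $0$. Then $\Hom(\Tc,\Fc)=0$, the category $\Tc$ is closed under quotients, and its members have nonnegative degree. By \cite{Br08,AB}, for each $t>0$ there is a stability condition $\sigma_{-tK}$ with heart and central charge
\begin{gather*}
\Bc=\{E\in D^b(X):\ \Hc^{-1}(E)\in\Fc,\ \Hc^0(E)\in\Tc,\ \Hc^i(E)=0\text{ otherwise}\},\\
Z(E)=-\ch_2(E)+\tfrac12dt^2\rk E+\sqrt{-1}\,t\deg E .
\end{gather*}
A nonzero $E\in\Bc$ has a phase $\phi(E)=\frac1\pi\arg Z(E)\in(0,1]$. It is \emph{stable} (resp.\ \emph{semistable}) if $\phi(A)<\phi(E)$ (resp.\ $\phi(A)\le\phi(E)$) for every nonzero proper subobject $A$ of $E$ in $\Bc$. It is \emph{strictly semistable} if it is semistable but not stable.

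We will see in Corollary \ref{cor:heart} that $T\in\Tc\subset\Bc$. Let $0\to A\to T\to Q\to0$ be exact in $\Bc$, with $A,Q\neq0$. Taking cohomology sheaves shows that $A$ is a sheaf in $\Tc$, and gives exact sequences of sheaves
\begin{equation}\label{eq:pieces}
0\to N\to A\to I\to0,\qquad 0\to I\to T\to G\to0,
\end{equation}
with $N=\Hc^{-1}(Q)\in\Fc$ and $I,G\in\Tc$. We have $I\ne0$, since otherwise $A\in\Tc\cap\Fc$. Moreover,
\begin{equation}\label{eq:degrees}
0<\deg I\le d,\qquad \deg N=\deg A-\deg I\ge-d .
\end{equation}

\subsection{Comparing phases}
Consider the additive function
\begin{equation}\label{eq:theta0}
\theta(E)=\frac{\operatorname{Im}\bigl(Z(E)\overline{Z(T)}\bigr)}{td}
=\ch_2(E)-\Bigl(\frac32-\frac{12}{d}\Bigr)\deg E+t^2\Bigl(\deg E-\frac d2\rk E\Bigr).
\end{equation}
We have $\theta(T)=0$, and for nonzero $E\in\Bc$ the sign of $\theta(E)$ is that of $\phi(E)-\phi(T)$. So $T$ is stable (resp.\ semistable) exactly when $\theta(A)<0$ (resp.\ $\theta(A)\le0$) for all $A$ as above. Set
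\[
\eps=t^2-2+\frac{12}{d}.
\]
Eliminating $\ch_2$ by \eqref{eq:RR}, we obtain
\begin{align}
\theta(E)&=\chi(E)-\bigl(1+\tfrac12dt^2\bigr)\rk E+\eps\deg E\label{eq:theta1}\\
&=\chi(E)-(d-5)\rk E+\eps\bigl(\deg E-\tfrac d2\rk E\bigr).\label{eq:theta2}
\end{align}

\section{General bounds for subobjects}\label{sec:bounds}

\subsection{Basic facts on del Pezzo surfaces}
The facts in this subsection are classical, and we include their short proofs. First, the Euler sequence gives
\begin{equation}\label{eq:euler}
H^0\bigl(\PP^2,T_{\PP^2}(-2)\bigr)=0 .
\end{equation}

A vector field on $X$ descends to a vector field on $\PP^2$ that vanishes at the $n$ points. Such a field is a $3\times3$ matrix, taken modulo scalars, having these points as eigenlines. No three of the points are collinear, so we may take the first four to be the coordinate points and $[1:1:1]$. Each of them lowers the dimension by two, and therefore
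\begin{equation}\label{eq:fields}
h^0(T)\le\max\{0,\,8-2n\}=\max\{0,\,\chi(T)\}.
\end{equation}

Let $C$ be an integral curve of degree one. Adjunction gives $C^2=2p_a(C)-1$. The Hodge index theorem gives $dC^2\le1$, with equality only if $C$ is proportional to $K$. Thus
\begin{equation}\label{eq:lines}
\text{either $C$ is a $(-1)$-curve, or $d=1$ and $C\sim-K$.}
\end{equation}

A \emph{conic class} is a class $F\in\operatorname{Pic}X$ with $F^2=0$ and $-K\cdot F=2$. The classes $l-e_i$ are examples.

\begin{lem}\label{lem:conics}
\leavevmode
\begin{enumerate}
\item[(i)] Each conic class $F$ is the fibre class of a morphism $\pi\colon X\to\PP^1$. The kernel $T_F$ of the differential $T\to\pi^*T_{\PP^1}=\OO_X(2F)$ is a line bundle with
\[
\deg T_F=d-4,\qquad \chi(T_F)=d-5 .
\]
\item[(ii)] There are finitely many conic classes. If $n\ge3$, their sum is a positive multiple of $-K$.
\end{enumerate}
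\end{lem}

\begin{proof}
(i) By Riemann--Roch and Serre duality, $h^0(\OO_X(F))\ge2$. A member of $|F|$ that is not integral is a sum $C_1+C_2$ of two curves of degree one. Both are $(-1)$-curves by \eqref{eq:lines}, since $d=1$ and $C_1\sim-K$ would force $C_2^2=(F+K)^2=-3$. They are distinct because $F^2=0$. So every member of $|F|$ is reduced. As $(-1)$-curves do not move, two distinct members have no common component, and hence are disjoint.

A pencil in $|F|$ therefore defines a morphism $\pi$ with reduced fibres. Its differential is surjective outside a finite set. The kernel is reflexive of rank one, so $T_F\cong\OO_X(-K-2F)$. The two formulas follow from \eqref{eq:RR} and $(K+2F)^2=d-8$.

(ii) Finiteness holds because $K^\perp$ is negative definite. Let $S$ be the sum. For $n\ge3$, the space $K^\perp$ is spanned by the classes $e_i-e_{i+1}$ and $l-e_1-e_2-e_3$. Each such class $\alpha$ has $\alpha^2=-2$, so $D\mapsto D+(D\cdot\alpha)\alpha$ is an isometry of $\operatorname{Pic}X$ fixing $K$. It permutes the conic classes and hence fixes $S$, which means that $S\cdot\alpha=0$. Thus $S$ is a multiple of $-K$. The multiple is positive because $-K\cdot S>0$.
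\end{proof}

\subsection{Three bounds on Euler characteristics}
We now bound the sheaves in \eqref{eq:pieces}, beginning with an image $I$ of rank one.

\begin{lem}\label{lem:rank1}
Let $n\ge1$, and let $I\subset T$ be a subsheaf of rank one and positive degree. Then $\deg I\le d-4$ and $\chi(I)\le d-5$.
\end{lem}

\begin{proof}
Passing to the double dual preserves the degree and does not decrease $\chi$. So we may assume $I\cong\OO_X(D)$. We claim that
\[
\text{either $I=T_F$ for some conic class $F$, or $\deg I\le d-5$.}
\]
This is clear if $I\subset T_F$ for some $F$. Otherwise, for every conic class $F$ the map $I\to\OO_X(2F)$ is nonzero. Since $F$ is nef, this gives $(2F-D)\cdot F\ge0$, that is, $D\cdot F\le0$. For $n\ge3$ this contradicts $\deg I>0$, by Lemma \ref{lem:conics}(ii). So $n\le2$. Put $a=D\cdot l$. Away from the blown-up points, the inclusion $I\subset T$ is a nonzero section of $T_{\PP^2}(-a)$. The section extends across these points, so $a\le1$ by \eqref{eq:euler}. From
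\[
-K=(3-n)\,l+\sum_i(l-e_i)
\]
we get $\deg I\le3-n=d-6$. This proves the claim.

If $I=T_F$, we are done by Lemma \ref{lem:conics}(i). Otherwise $m=\deg I$ satisfies $0<m\le d-5$. The Hodge index theorem gives $D^2\le m^2/d<m$, and so
\[
\chi(I)=1+\tfrac12(D^2+m)<1+m .
\]
Hence $\chi(I)\le m\le d-5$.
\end{proof}

\begin{cor}\label{cor:heart}
For $0\le n\le8$, the bundle $T$ is slope semistable. In particular, $T\in\Tc$.
\end{cor}

\begin{proof}
For $n\ge1$, a subsheaf of rank one has degree at most $\max\{0,d-4\}\le d/2$. For $n=0$, it has degree at most $3$ by \eqref{eq:euler}.
\end{proof}

For an image of rank two, we bound the cokernel instead.

\begin{lem}\label{lem:rank2}
Let $I\subset T$ be a subsheaf of rank two with $I\in\Tc$, and let $G=T/I$. If $\chi(G)<0$, then $\chi(G)\ge2d-10$ and $\deg G\ge2$.
\end{lem}

\begin{proof}
Since $\OO_X(K)\in\Fc$, Serre duality gives $H^2(I)^*=\Hom(I,\OO_X(K))=0$. Thus $\chi(I)\le h^0(I)\le h^0(T)$. By \eqref{eq:fields},
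\[
\chi(G)\ge\chi(T)-h^0(T)\ge\min\{2d-10,\,0\}.
\]
As $\chi(G)<0$, the first assertion follows.

If $\deg G=0$, then $G$ has finite length, and so $\chi(G)\ge0$. Suppose that $\deg G=1$. Then $d=\deg I+1\ge2$. By \eqref{eq:lines}, the quotient $G'$ of $G$ by its maximal subsheaf of finite length is a line bundle on a $(-1)$-curve $C$. It is a quotient of $T|_C$, which is an extension of $\OO_C(-1)$ by $\OO_C(2)$. Hence $H^1(G')=0$, and $\chi(G)\ge\chi(G')\ge0$. Both cases contradict the hypothesis, so $\deg G\ge2$.
\end{proof}

It remains to bound the kernel.

\begin{lem}\label{lem:kernel}
If $N\in\Fc$ and $\deg N\ge-d$, then $\chi(N)\le\rk N$.
\end{lem}

\begin{proof}
The Harder--Narasimhan factors $N_i$ of $N$ for slope stability have degrees $-m_i$ with $0\le m_i\le d$. The Bogomolov inequality for slope semistable torsion-free sheaves \cite[Theorem 3.4.1]{HL}, followed by the Hodge index theorem, gives
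\[
\ch_2(N_i)\le\frac{c_1(N_i)^2}{2\rk N_i}\le\frac{m_i^2}{2d\rk N_i}\le\frac{m_i}2 .
\]
Summing over $i$ yields $\ch_2(N)+\frac12\deg N\le0$. Now apply \eqref{eq:RR}.
\end{proof}

\section{Precise stability thresholds}\label{sec:thresholds}

\begin{thm}\label{thm:main}
Let $X=X_n$ with $0\le n\le8$. Put $t_0=\sqrt{1/2}$ if $n=1$, $t_0=\sqrt{2/7}$ if $n=2$, and $t_0=0$ otherwise. With respect to $\sigma_{-tK}$, the bundle $T_X$ is
\begin{enumerate}
\item[(i)] stable for $t>t_0$, if $n\ne1$;
\item[(ii)] strictly semistable for $t\ge t_0$, if $n=1$;
\item[(iii)] unstable for $0<t<t_0$.
\end{enumerate}
\end{thm}

We treat the blow-ups first and then the plane. In both proofs, $A$ is an arbitrary nonzero proper subobject of $T$ in $\Bc$, with quotient $Q$, and $N$, $I$, $G$ are as in \eqref{eq:pieces}.

\begin{prop}\label{prop:blowups}
Let $1\le n\le8$. If $\eps\ge0$, then $T$ is semistable. If $\eps>0$ and $n\ge2$, then $T$ is stable.
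\end{prop}

\begin{proof}
Assume $\eps\ge0$. We have $\theta(A)=\theta(N)+\theta(I)$. If $N\ne0$, then \eqref{eq:degrees}, \eqref{eq:theta1} and Lemma \ref{lem:kernel} give
\[
\theta(N)\le-\tfrac12dt^2\rk N+\eps\deg N<0 .
\]
If $I=T$, then $N\ne0$ because $A$ is proper, and so $\theta(A)<0$. We may therefore assume $I\ne T$. It suffices to show that $\theta(I)\le0$, with strict inequality when $\eps>0$ and $n\ge2$.

\smallskip
\noindent\textbf{Case 1: $\rk I=1$.} By \eqref{eq:theta2} and Lemma \ref{lem:rank1},
\[
\theta(I)\le\eps\bigl(d-4-\tfrac d2\bigr)=-\tfrac12(n-1)\,\eps .
\]

\noindent\textbf{Case 2: $\rk I=2$.} Here $G$ is a nonzero torsion sheaf, and
\[
-\theta(I)=\theta(G)=\chi(G)+\eps\deg G .
\]
Suppose $\chi(G)\ge0$. Then $\theta(G)\ge0$. The inequality is strict when $\eps>0$, since $\deg G=0$ implies $\chi(G)>0$. If instead $\chi(G)<0$, then Lemma \ref{lem:rank2} gives
\[
\theta(G)\ge2d-10+2\eps=2t^2+\frac{2(d-3)(d-4)}{d}>0,
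\]
because $d$ is a positive integer.
\end{proof}

\begin{prop}\label{prop:plane}
If $n=0$, then $T$ is stable for every $t>0$.
\end{prop}

\begin{proof}
On $\PP^2$, Riemann--Roch gives $\chi(A(-2))=\ch_2(A)-\frac16\deg A$. So \eqref{eq:theta0} becomes
\[
\theta(A)=\chi(A(-2))+t^2\bigl(\deg A-\tfrac92\rk A\bigr).
\]
We have $\Hom(\OO(2),N)=0$ because $\OO(2)\in\Tc$, and $\Hom(\OO(2),I)=0$ by \eqref{eq:euler}. Hence $H^0(A(-2))=0$. Also $H^2(A(-2))^*=\Hom(A,\OO(-1))=0$, because $\OO(-1)\in\Fc$. Therefore $\chi(A(-2))\le0$, and $\theta(A)<0$ whenever $\deg A<\frac92\rk A$.

If $\rk A=1$, then $A=I$ has degree at most $3$, so this condition holds. It also holds if $\rk A\ge2$ and $\deg A<9$. The only remaining possibility is $\deg A=9$. Then $\deg Q=0$, so $\phi(Q)=1>\phi(T)$ and $\theta(A)=-\theta(Q)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $n=0$ is Proposition \ref{prop:plane}, so let $n\ge1$. The number $2-12/d$ equals $\frac12$ for $n=1$, equals $\frac27$ for $n=2$, and is at most $0$ for $n\ge3$. Thus $\eps$ has the same sign as $t-t_0$. Proposition \ref{prop:blowups} now gives (i) and the semistability in (ii).

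To finish (ii), let $n=1$ and $F=l-e_1$. The line bundle $T_F$ has degree $4$, so both $T_F$ and $T/T_F$ lie in $\Tc$. Hence $T_F$ is a nonzero proper subobject of $T$ in $\Bc$. By \eqref{eq:theta2} and Lemma \ref{lem:conics}(i), $\theta(T_F)=0$ for all $t$. So $T$ is never stable.

In (iii) we have $n\in\{1,2\}$ and $\eps<0$. Projection onto the normal bundle of $e_1$ gives an exact sequence of sheaves
\[
0\to M\to T\to\OO_{e_1}(-1)\to0 .
\]
The sheaf $M$ has rank two and degree $d-1$. Its subsheaves of rank one have degree at most $d-4$ by Lemma \ref{lem:rank1}. So $M\in\Tc$, and the sequence is exact in $\Bc$. Finally, $\theta(M)=-\theta(\OO_{e_1}(-1))=-\eps>0$, so $T$ is unstable.
\end{proof}

\begin{rem}
The argument for the plane also covers the remaining del Pezzo surface, $\PP^1\times\PP^1$. There $T=\OO(2,0)\oplus\OO(0,2)$, and \eqref{eq:theta0} reads
\[
\theta(A)=\chi(A(-1,-1))+t^2(\deg A-4\rk A).
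\]
The first term is at most $0$, since $H^0$ and $H^2$ vanish as in Proposition \ref{prop:plane}. The second is at most $0$, since $\deg A\le\deg I\le4\rk I\le 4\rk A$. Each summand of $T$ has $\theta=0$. So $T$ is strictly semistable for all $t>0$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AB} D.~Arcara and A.~Bertram, \emph{Bridgeland-stable moduli spaces for $K$-trivial surfaces}, with an appendix by M.~Lieblich, J. Eur. Math. Soc. \textbf{15} (2013), 1--38.

\bibitem{Br07} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. (2) \textbf{166} (2007), 317--345.

\bibitem{Br08} T.~Bridgeland, \emph{Stability conditions on $K3$ surfaces}, Duke Math. J. \textbf{141} (2008), 241--291.

\bibitem{CL} Y.-A.~Chen and C.-J.~Lai, \emph{On slope unstable Fano varieties}, arXiv:2601.18526.

\bibitem{CLSY1} T.~C.~Collins, J.~Lo, Y.~Shi and S.-T.~Yau, \emph{Stability of the cotangent bundle on surfaces with ample canonical class}, arXiv:2610.04244.

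\bibitem{CLSY2} T.~C.~Collins, J.~Lo, Y.~Shi and S.-T.~Yau, \emph{Stability of the tangent bundle on del Pezzo surfaces}, arXiv:2611.19797.

\bibitem{DLP} J.-M.~Dr\'ezet and J.~Le Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\PP_2$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 193--243.

\bibitem{Fa} R.~Fahlaoui, \emph{Stabilit\'e du fibr\'e tangent des surfaces de del Pezzo}, Math. Ann. \textbf{283} (1989), 171--176.

\bibitem{HLS} A.~H\"oring, J.~Liu and F.~Shao, \emph{Examples of Fano manifolds with non-pseudoeffective tangent bundle}, arXiv:2003.09476.

\bibitem{Hu} J.~Huizenga, \emph{Effective divisors on the Hilbert scheme of points in the plane and interpolation for stable bundles}, arXiv:1210.6576.

\bibitem{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem{LYZ} N.~C.~Leung, S.-T.~Yau and E.~Zaslow, \emph{From special Lagrangian to Hermitian--Yang--Mills via Fourier--Mukai transform}, Adv. Theor. Math. Phys. \textbf{4} (2000), 1319--1341.

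\bibitem{Li} C.~Li, \emph{Stability conditions on Fano threefolds of Picard number one}, arXiv:1510.04089.

\bibitem{LZ} C.~Li and X.~Zhao, \emph{Birational models of moduli spaces of coherent sheaves on the projective plane}, arXiv:1603.05035.

\bibitem{Liu} J.~Liu, \emph{Stability of tangent bundles of complete intersections and effective restriction}, arXiv:1711.03413.

\bibitem{Ma} E.~Macr\`i, \emph{A generalized Bogomolov--Gieseker inequality for the three-dimensional projective space}, Algebra Number Theory \textbf{8} (2014), 173--190.

\end{thebibliography}

\end{document}
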